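\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dn}{\Delta_n}
\newcommand{\w}{\widehat}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sa}{\mathsf{a}}
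\newcommand{\op}{\mathrm{op}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{The sharp cost of sampling in sparse drift estimation\\ for high-dimensional diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate an $s$-sparse parameter in the drift $\phi_0+\sum_{j\le p}\theta_j\phi_j$ of a $d$-dimensional diffusion observed with step $\dn$ up to time $T=n\dn$. The drift is Lipschitz and strongly monotone. It need not be smooth or a gradient, and each $\phi_j$ may involve all coordinates. Amorino, Pina and Podolskij showed that the Lasso attains the continuous-time rate if $s^2dn\dn^2\to0$. We determine the cost of sampling for every step below a constant independent of $n,d,p$ and $s$. Over well conditioned dictionaries, the optimal $l_2$ rate is
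\[
(1+\Lambda\dn)\sqrt{\frac{s\ln(ep/s)}{l\,T}},
\]
where $l$ is the restricted eigenvalue of the Fisher information and $\Lambda$ measures the squared frequency of the dictionary. There is no additive discretization error, and no estimator can remove the factor $1+\Lambda\dn$. A best subset estimator attains the rate for all $\Lambda$. A corrected Lasso attains it when $\Lambda\dn^2$ is small, and for all $\Lambda$ under an upper frame condition. For the original Lasso we lower the discretization error from order $\sqrt{\dn}$ to order $\dn$.
\end{abstract}

\tableofcontents

\section{Introduction}

Large systems of stochastic differential equations are often fitted by choosing a few terms from a long list of candidate interactions. The data are recorded at discrete times, so one needs to know how much accuracy is lost between two observations and how this loss depends on the size of the system.

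We study the stationary solution of
\begin{equation}\label{model}
dX_t=-b_{\theta_0}(X_t)\,dt+dW_t,\qquad b_\theta=\phi_0+\sum_{j=1}^p\theta_j\phi_j=\phi_0+\Phi\theta .
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, the fields $\phi_j:\R^d\to\R^d$ are known, and $\theta_0$ belongs to a compact convex set $\Theta\subset\R^p$ and has at most $s$ non-zero entries, $1\le s\le p$. We observe $X_{t_0},\dots,X_{t_n}$, where $t_i=i\dn$ and $T=n\dn$.

For continuous observations, the Lasso was analysed for Ornstein--Uhlenbeck (OU) processes in \cite{GM,CMP20,DS} and for nonlinear drifts in \cite{CMP22,AST}. For discrete observations, the Dantzig selector of \cite{Fuj} and the asymptotic theory of the Elastic-Net in \cite{DFII} assume $n\dn^2\to0$. Dexheimer and Jeszka \cite{DJ} recently treated L\'evy-driven OU processes. Their squared error is of order $s\ln(ed^2/s)/T+d^2\dn^2$, and their proof uses the explicit solution of the equation.

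The closest work is that of Amorino, Pina and Podolskij \cite{APP}, who consider \eqref{model} and the Lasso built on the Euler contrast. With $l$ a restricted eigenvalue of the Fisher information, their $l_2$ bound has the order
\begin{equation}\label{old}
\frac1l\sqrt{\frac{ds\ln p}{T}}+\frac dl\sqrt{s^3\dn\ln p}.
\end{equation}
The second term is negligible if $s^2dn\dn^2\to0$, and they raise the question of weakening this condition.

We replace \eqref{old} by a bound whose dependence on the step is optimal. For all $\dn\le\Delta_0$, where $\Delta_0$ depends only on the Lipschitz and monotonicity constants of the drift, we construct estimators with error of order
\begin{equation}\label{new}
\frac\sigma l\,(1+\Lambda\dn)\sqrt{\frac{s\ln(ep/s)}{T}} .
\end{equation}
The number $\sigma$ bounds the size of sparse combinations of the $\phi_j$, and $\Lambda l$ bounds their mean squared gradient. A dictionary is well conditioned if $\sigma^2\asymp l$. For every order of magnitude of $\Lambda\ge1$ we give such a dictionary on which \eqref{new} is also a lower bound. Thus the continuous-time rate can be guaranteed precisely when $\Lambda\dn=O(1)$, a condition that does not involve $n$. In the case $l\asymp d$ highlighted in \cite{APP}, $\Lambda$ is bounded and a constant step suffices.

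Our estimators use a martingale estimating function in the sense of Bibby and S\o rensen \cite{BS}, which is unbiased at every step. The main difficulty is to show that it separates $\theta_0$ from all other parameters, uniformly in $d$. A Taylor expansion in time does not show this, because the process moves by about $\sqrt{d\dn}$ in one step. We average the dictionary over past observations with exponential weights. The mean of the estimating function is then close to a resolvent of the generator, which is coercive in a negative Sobolev norm. The factor $\Lambda\dn$ is a high-dimensional counterpart of the ill-posedness of low-frequency drift estimation, found for scalar diffusions by Gobet, Hoffmann and Rei\ss{} \cite{GHR}.

Section \ref{s:main} states the upper and lower bounds, and Section \ref{s:ineq} the two inequalities behind the upper bound. Section \ref{s:comp} concerns computation and Section \ref{s:concl} lists what remains open. The proofs are in Section \ref{s:proofs}.

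\subsection{Notation}

We write $|\cdot|$ for the Euclidean or Frobenius norm, $x\cdot y$ for the scalar product and $(\nabla f)_{ij}=\partial_jf_i$. Let $P^\theta_t$ be the transition semigroup for the drift $-b_\theta$. We put $P_t=P_t^{\theta_0}$ and denote its invariant law by $\nu$. For scalar, vector or matrix valued functions, $\langle f,g\rangle$ and $\|f\|$ are the scalar product and norm of $L^2(\nu)$, and
\[
\|f\|_\psi=\inf\Big\{t>0:\int e^{|f|^2/t^2}d\nu\le2\Big\},\qquad
\langle f,g\rangle_D=\frac1n\sum_{i=0}^{n-1}f(X_{t_i})\cdot g(X_{t_i}).
\]
We set $\|f\|_D^2=\langle f,f\rangle_D$. Note that $\|f\|\le\|f\|_\psi$. On $\R^p$ we use the following norm, dual norm and cone:
\[
\|u\|_*=\max\{\|u\|_2,\|u\|_1/\sqrt s\},\qquad \|z\|^*=\sup_{\|u\|_*\le1}z\cdot u,\qquad
\cC=\{u:\|u\|_1\le4\sqrt s\|u\|_2\}.
\]
A bound in $\|\cdot\|_*$ controls both the $l_2$ and the $l_1$ error. Let $\cU$ be the set of $s$-sparse unit vectors, $\Theta_s$ the set of $s$-sparse points of $\Theta$, and $R$ the $l_1$ diameter of $\Theta$. All constants $c,C,c_0,C_0,\dots$ are positive and depend only on the numbers $L$ and $M$ below. Those without an index may change from line to line.

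\subsection{Assumptions}

\begin{assumption}\label{A1}
Each $\phi_j$ is Lipschitz, and $\|b_\theta\|_{\Lip}\le L$ for all $\theta\in\Theta$.
\end{assumption}

\begin{assumption}\label{A2}
For some $M>0$, we have $(b_\theta(x)-b_\theta(y))\cdot(x-y)\ge M|x-y|^2$ for all $x,y\in\R^d$ and $\theta\in\Theta$.
\end{assumption}

\begin{assumption}\label{A3}
For some $l>0$, we have $\|\Phi u\|^2\ge l\|u\|_2^2$ for all $u\in\cC$.
\end{assumption}

We let $\sigma$ and $\Lambda$ be any numbers such that
\begin{equation}\label{sigma}
\|\Phi u\|_\psi\le\sigma,\qquad \|\nabla(\Phi u)\|^2\le\Lambda l\qquad\text{for all }u\in\cU.
\end{equation}
This is not a further restriction. With $K=\sup_{u\in\cU}\|\Phi u\|_{\Lip}$, one can always take $\sigma=C(K+\sup_{u\in\cU}\|\Phi u\|)$ and $\Lambda=dK^2/l$; see \eqref{herbst}. Note that $l\le\sigma^2$.

\begin{remark}
These are the Lipschitz, monotonicity and restricted eigenvalue conditions of \cite{APP}, with two differences of form. First, the bound $L$ is imposed on all of $\Theta$. This is a closed convex constraint, so it can be added to $\Theta$ once a bound for $\|b_{\theta_0}\|_{\Lip}$ is given. Second, $\cC$ is a cone of the type used in \cite{BLT}. Its elements satisfy $\|u\|_1\le16s\|u\|_\infty$, so Assumption \ref{A3} follows from the condition of \cite{APP} with their free parameter $\gamma=1/(4s)$. We drop their assumptions that the products $\phi_i\cdot\phi_j$ are Lipschitz and that $s$ stays fixed.
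\end{remark}

\section{Main results}\label{s:main}

\subsection{Main results for the corrected estimators}

Let $m_\theta(t,x)=\E_\theta[X_t\mid X_0=x]$, and let $\beta=\beta(L,M)\in(0,1]$ be the constant of Proposition \ref{p:coer}. Define
\[
\Psi_i=\beta\sum_{k=0}^ie^{-\beta k}\Phi(X_{t_{i-k}}),\qquad
Z(\theta)=\frac1T\sum_{i=0}^{n-1}\Psi_i^\top\big(X_{t_{i+1}}-m_\theta(\dn,X_{t_i})\big).
\]
The \emph{best subset estimator} is any $\w\theta_S\in\argmin_{\theta\in\Theta_s}\|Z(\theta)\|^*$. The \emph{corrected Lasso} $\w\theta_C$ is any point of least $l_1$ norm among the solutions $\theta\in\Theta$ of
\begin{equation}\label{VI}
Z(\theta)\cdot(\vartheta-\theta)+\lambda(\|\vartheta\|_1-\|\theta\|_1)\ge0\qquad\text{for all }\vartheta\in\Theta .
\end{equation}
Both exist, as shown in Section \ref{ss:det}. If $\Psi_i$ is replaced by $\Phi(X_{t_i})$ and $m_\theta(\dn,x)$ by $x-\dn b_\theta(x)$, then \eqref{VI} is the optimality condition for the Lasso of \cite{APP}. Penalised estimating functions appear in \cite{JLZ}, and estimators defined by variational inequalities in \cite{JN}.

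As in \cite{APP}, we separate a deterministic argument from the control of three sets. For $a,\eta>0$ and $\Theta'\subset\Theta$, and writing $u=\theta-\theta_0$, let
\begin{align*}
\cT&=\{\|Z(\theta_0)\|^*\le\eta\},\\
\cT'(\Theta')&=\big\{(Z(\theta)-Z(\theta_0))\cdot u\ge a\|u\|_*^2\mathbf 1_\cC(u)-2^{-10}a\,(\|u\|_*\vee\tfrac\eta a)^2\ \ \forall\theta\in\Theta'\big\},\\
\cT''&=\{\|Z(\theta)-Z(\theta_0)\|^*\le10\sigma^2\|u\|_*\ \ \forall\theta\in\Theta\}.
\end{align*}
The first set controls a martingale and the second replaces the compatibility condition. The third is needed only for computation.

\begin{theorem}\label{t:det}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. On $\cT\cap\cT'(\Theta_s)$ we have $\|\w\theta_S-\theta_0\|_*\le3\eta/a$. On $\cT\cap\cT'(\Theta)$ we have $\|\w\theta_C-\theta_0\|_*\le2\lambda\sqrt s/a$ for every $\lambda\ge4\eta/\sqrt s$.
\end{theorem}

For $\epsilon\in(0,1)$ we now set
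\begin{gather*}
\hh=s\ln\frac{ep}s+\ln\frac1\epsilon,\qquad q=\frac{\sigma^2}l(1+\Lambda\dn),\qquad
\eta=C_0\sigma\sqrt{\frac\hh T},\qquad a=\frac{c_0\,l}{1+\Lambda\dn},\\
T_1=C_1q^2\big(\hh+\ln\ln(e+\sigma R)\big).
\end{gather*}
For the corrected Lasso we use either one of the following conditions:
\begin{itemize}
\item[(a)] $\Lambda\dn^2\le c_*$;
\item[(b)] $\big\|P_t^\theta|\Phi u|\big\|_\psi\le\sigma\|u\|_2$ for all $u\in\R^p$, $\theta\in\Theta$ and $t\le\dn$.
\end{itemize}
The upper frame condition (b) holds, for example, if $\sup_x\|\Phi(x)\|_{\op}\le\sigma/2$.

\begin{theorem}\label{t:prob}
There are constants $\Delta_0,c_0,c_*,C_0,C_1$, depending only on $L$ and $M$, with the following property. Under Assumptions \ref{A1}--\ref{A3}, if $\dn\le\Delta_0$ and $T\ge T_1$, then
\[
\P_{\theta_0}\big(\cT\cap\cT'(\Theta_s)\cap\cT''\big)\ge1-\epsilon .
\]
Under (a) or (b) the same holds with $\Theta$ in place of $\Theta_s$. Under (a) it suffices that $T\ge C_1q^2\hh$.
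\end{theorem}

The two theorems combine into our main upper bound.

\begin{corollary}\label{c:main}
Under Assumptions \ref{A1}--\ref{A3}, let $\dn\le\Delta_0$ and $T\ge T_1$. With probability at least $1-\epsilon$, the estimator $\w\theta=\w\theta_S$ satisfies
\begin{equation}\label{rate}
\|\w\theta-\theta_0\|_2+\frac{\|\w\theta-\theta_0\|_1}{\sqrt s}\le C\,\frac\sigma l\,(1+\Lambda\dn)\sqrt{\frac{s\ln(ep/s)+\ln(1/\epsilon)}T}.
\end{equation}
Under (a) or (b), so does $\w\theta=\w\theta_C$ with $\lambda=4\eta/\sqrt s$. Under (a) it suffices that $T\ge C_1q^2\hh$.
\end{corollary}

Neither estimator requires knowledge of $l$ or $\Lambda$.

\begin{remark}\label{r:compare}
In the framework of \cite{APP}, $s$ is fixed, $\|\phi_j\|_{\Lip}=O(1)$ and $\|\phi_j\|^2=O(d)$. Hence $\sigma^2=O(d)$ and $\Lambda=O(d/l)$. The corrected Lasso therefore attains the first term of \eqref{old} as soon as $\dn$ is below a small multiple of $l/d$, for all $T\gtrsim(d/l)^2\ln p$. The latter is the order of the horizon required in \cite{APP}. By contrast, \eqref{old} tends to zero only if $\dn\ln p=o(l^2/d^2)$, and its first term dominates only if $\dn=O(1/(dT))$.
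\end{remark}

\subsection{The lower bound}

\begin{theorem}\label{t:low}
Let $N\ge1$ and $1\le s\le p$ be integers, let $d=2pN$, and let $\Theta$ be the Euclidean unit ball. There are $1$-Lipschitz fields $\phi_0,\dots,\phi_p$ such that, for every $\theta_0\in\Theta$, Assumptions \ref{A1}--\ref{A3}, \eqref{sigma} and (b) hold with
\[
L=2,\qquad M=\tfrac12,\qquad l=\tfrac14,\qquad\sigma=2,\qquad\Lambda=4N,
\]
and such that, for all $n\ge1$ and $\dn\le1$,
\[
\inf_{\w\theta}\sup_{\theta\in\Theta_s}\P_\theta\Big(\|\w\theta-\theta\|_2\ge c\min\Big\{1,(1+\Lambda\dn)\sqrt{\frac{s\ln(ep/s)}T}\Big\}\Big)\ge\frac12 .
\]
The constant $c$ is absolute, and the infimum is over all estimators based on $X_{t_0},\dots,X_{t_n}$.
\end{theorem}

In this model $R=2\sqrt p$, so $T_1\asymp(1+\Lambda\dn)^2s\ln(ep/s)$ for fixed $\epsilon$. For $T<T_1$ the estimator $0$ has error at most $1$. The upper and lower bounds therefore match for all $n,s,p,N$ and all $\dn\le\Delta_0$. Multiplying $\phi_1,\dots,\phi_p$ by a constant and dividing $\Theta$ by it shows that the factor $\sigma/l\asymp l^{-1/2}$ is sharp as well.

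\begin{remark}\label{r:alias}
Some upper bound on the step is necessary because of aliasing \cite{Phi}. Let $d=2$ and $b_\theta(x)=Mx+\theta(-x_2,x_1)$. The values $\theta=\pm\pi/\dn$ give the same law of the observations, and both satisfy Assumption \ref{A1} once $\dn\sqrt{L^2-M^2}\ge\pi$.
\end{remark}

\subsection{Main results for the uncorrected Lasso}

Our tools also improve the oracle inequality of \cite{APP} for their own estimator. After rescaling the tuning parameter, it is
\[
\w\theta_L\in\argmin_{\theta\in\Theta}\big\{R_T(\theta)+2\dn\lambda\|\theta\|_1\big\},\qquad
R_T(\theta)=\frac1T\sum_{i=0}^{n-1}|X_{t_{i+1}}-X_{t_i}+\dn b_\theta(X_{t_i})|^2 .
\]

\begin{theorem}\label{t:euler}
Suppose that Assumption \ref{A3} holds, and that Assumptions \ref{A1} and \ref{A2} hold at $\theta=\theta_0$. There is a constant $C$ such that, if $\dn\le1$, $T\ge C(\sigma^2/l)^2\hh$ and
\[
\lambda\sqrt s\ge C\Big(\sigma\sqrt{(1+d\dn)\hh/T}+\dn\sqrt{d\Lambda l}\Big),
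\]
then, with probability at least $1-\epsilon$, we have $\|\w\theta_L-\theta_0\|_*\le40\lambda\sqrt s/l$ and
\[
\|b_{\w\theta_L}-b_{\theta_0}\|_D^2\le\|b_\theta-b_{\theta_0}\|_D^2+50\lambda^2s/l\qquad\text{for all }\theta\in\Theta_s .
\]
The last inequality does not require $\theta_0$ to be sparse.
\end{theorem}

In the setting of Remark \ref{r:compare} with $d\dn\le1$, the discretization error $dl^{-1}\sqrt{\dn\ln p}$ becomes $dl^{-1}\dn$. The condition $dn\dn^2\to0$ is thus relaxed to $dn\dn^3=O(\ln p)$, without any added smoothness.

\section{The concentration and coercivity inequalities}\label{s:ineq}

Put $G_\theta=(m_{\theta_0}(\dn,\cdot)-m_\theta(\dn,\cdot))/\dn$ and
\[
\cB_n(f,g)=\frac\beta n\sum_{i=0}^{n-1}\sum_{k=0}^ie^{-\beta k}f(X_{t_{i-k}})\cdot g(X_{t_i}),\qquad
\cB(f,g)=\beta\sum_{k\ge0}e^{-\beta k}\langle f,P_{k\dn}g\rangle .
\]
The definition of $Z$ and the bound $\beta\sum_ke^{-\beta k}\le2$ give
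\begin{equation}\label{Bbasic}
\begin{gathered}
(Z(\theta)-Z(\theta_0))\cdot v=\cB_n(\Phi v,G_\theta),\\
|\cB_n(f,g)|\le2\|f\|_D\|g\|_D,\qquad|\cB(f,g)|\le2\|f\|\|g\|.
\end{gathered}
\end{equation}
The first inequality of this section compares $\cB_n$ with $\cB$. It contains no factor $d$ and needs no regularity of $f\cdot g$.

\begin{proposition}\label{p:conc}
Suppose that Assumptions \ref{A1} and \ref{A2} hold at $\theta_0$, and let $\dn\le1$. For measurable $f,g$ and $x\ge1$, with probability at least $1-e^{-x}$,
\[
|\langle f,g\rangle_D-\langle f,g\rangle|+|(\cB_n-\cB)(f,g)|\le C\|f\|_\psi\|g\|_\psi\big(\sqrt{x/T}+x/T\big).
\]
\end{proposition}

The second is the source of the factor $1+\Lambda\dn$. It holds on all of $\Theta$ and uses no sparsity.

\begin{proposition}\label{p:coer}
There are $\beta,\Delta_0,c_1\in(0,1]$, depending only on $L$ and $M$, such that under Assumptions \ref{A1} and \ref{A2}, for $\dn\le\Delta_0$, $\theta\in\Theta$ and $f=b_\theta-b_{\theta_0}$,
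\[
\cB(f,G_\theta)\ge c_1\frac{\|f\|^4}{\|f\|^2+\dn\|\nabla f\|^2}\qquad(\text{with }0/0=0).
\]
\end{proposition}

\section{Computation}\label{s:comp}

Problem \eqref{VI} is not a convex program. Nevertheless, a projected subgradient method with restarts, in the spirit of \cite{ANW}, reaches the accuracy \eqref{rate}. Unlike the two estimators, it uses the value of $a$.

A \emph{round} takes a centre $\vartheta\in\Theta$ and a radius $r$. Let $\Pi$ be the Euclidean projection onto $\{\theta\in\Theta:\|\theta-\vartheta\|_*\le r\}$, and put $\lambda=ar/(8\sqrt s)$. Starting from $\theta^{(0)}=\vartheta$, compute
\[
\theta^{(j+1)}=\Pi\Big(\theta^{(j)}-\frac{Z(\theta^{(j)})+\lambda\operatorname{sign}\theta^{(j)}}{24\sigma^2\sqrt{pJ}}\Big),\qquad J=\lceil C_2\,pq^2\rceil .
\]
The round returns the centre $J^{-1}\sum_{j<J}\theta^{(j)}$ and the radius $r/2$. We start from any centre with $r=R$, and stop when $r<2^{10}\eta/a$.

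\begin{proposition}\label{p:alg}
If $C_2$ is large enough, then on $\cT\cap\cT'(\Theta)\cap\cT''$ the final centre satisfies $\|\vartheta-\theta_0\|_*\le2^{10}\eta/a$. This remains true if each value of $Z$ is computed with an $l_2$ error of at most $ar/256$.
\end{proposition}

The method needs $O(pq^2\ln(2+Ra/\eta))$ convex projections and evaluations of $Z$. Since approximate values suffice, $m_\theta$ can be evaluated by simulating \eqref{model} over one step.

\section{Conclusions and outlook}\label{s:concl}

Below a step size that is free of the dimension, sampling multiplies the worst-case error of sparse drift estimation by $1+\Lambda\dn$. Conditions such as $n\dn^2\to0$ come from the Euler contrast and are not intrinsic to the problem.

Several points are not settled here. If neither (a) nor (b) holds, we obtain \eqref{rate} only for the best subset estimator. We do not determine the largest admissible $\Delta_0$, for which Remark \ref{r:alias} gives an upper bound, nor the optimal dependence on $\sigma^2/l$. The lower bound concerns the worst dictionary with given parameters, and particular dictionaries may be easier. Finally, Assumption \ref{A2} covers OU processes only when the interaction matrix has a positive definite symmetric part, whereas \cite{APP,DJ} allow other stable matrices.

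\section{Proof of main results}\label{s:proofs}

Throughout, $u=\theta-\theta_0$, $\rho=\|u\|_*$ and $\mu=\lambda\sqrt s$.

\subsection{Proof of the deterministic bounds}\label{ss:det}

Since $\theta_0$ is $s$-sparse, $\|\theta\|_1-\|\theta_0\|_1\ge\|u\|_1-2\sqrt s\|u\|_2$. Outside $\cC$ we have $\|u\|_1=\sqrt s\rho$. Hence
\begin{equation}\label{pen}
\lambda(\|\theta\|_1-\|\theta_0\|_1)\ge
\begin{cases}-\mu\rho&\text{if }u\in\cC,\\ \mu\rho/2&\text{if }u\notin\cC.\end{cases}
\end{equation}
We put $\Gamma(\theta)=Z(\theta)\cdot u+\lambda(\|\theta\|_1-\|\theta_0\|_1)$.

The map $Z$ is continuous by \eqref{duhamel} below, so $\w\theta_S$ exists. For a non-empty compact convex $K\subset\Theta$, the solutions of \eqref{VI} with $K$ in place of $\Theta$ are the fixed points of the continuous map
\[
\theta\mapsto\argmin_{\vartheta\in K}\big\{\tfrac12\|\vartheta-\theta+Z(\theta)\|_2^2+\lambda\|\vartheta\|_1\big\}.
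\]
By Brouwer's theorem they form a non-empty compact set. In particular, $\w\theta_C$ exists.

\begin{proof}[Proof of Theorem \ref{t:det}]
For $\theta=\w\theta_S$ we have $u\in\cC$ and $\|Z(\theta)\|^*\le\eta$. If $\rho\ge\eta/a$, then $(1-2^{-10})a\rho^2\le2\eta\rho$. This proves the first claim.

For the second, let $\theta\in\Theta$ satisfy $\rho\ge2\mu/a$. By \eqref{pen} and $\eta\le\mu/4$,
\[
\Gamma(\theta)\ge(1-2^{-10})a\rho^2-\tfrac54\mu\rho>0\quad\text{if }u\in\cC,\qquad
\Gamma(\theta)\ge\tfrac14\mu\rho-2^{-10}a\rho^2\quad\text{if }u\notin\cC .
\]
So a point with $\Gamma(\theta)\le0$ is either \emph{near}, meaning $\rho<2\mu/a$, or \emph{far}, meaning $u\notin\cC$ and $\rho\ge256\mu/a$. Taking $\vartheta=\theta_0$ shows that every solution of \eqref{VI} has $\Gamma\le0$.

Now solve \eqref{VI} on $K=\{\theta\in\Theta:\rho\le3\mu/a\}$. The solution has $\Gamma\le0$, so it is near. The added constraint is then inactive, and by convexity in $\vartheta$ this point solves \eqref{VI} on $\Theta$. Its $l_1$ norm is at most $\|\theta_0\|_1+2\sqrt s\mu/a$. By \eqref{pen}, far points have $l_1$ norm at least $\|\theta_0\|_1+128\sqrt s\mu/a$. Hence $\w\theta_C$ is near.
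\end{proof}

\begin{proof}[Proof of Proposition \ref{p:alg}]
We show that a round with $r\ge2^{10}\eta/a$ preserves the property $\|\vartheta-\theta_0\|_*\le r$. All its iterates have $\rho\le2r$, and $\mu=ar/8$. Using \eqref{pen} and $a\rho^2-\mu\rho\ge\mu\rho/2-9\mu^2/(16a)$, we get at each iterate
\[
\Gamma(\theta)\ge\frac{\mu\rho}2-\frac{9\mu^2}{16a}-2^{-8}ar^2-2\eta r\ge\frac{ar}{16}\Big(\rho-\frac r4\Big).
\]
Let $F_j$ be the computed value of $Z(\theta^{(j)})+\lambda\operatorname{sign}\theta^{(j)}$ and let $u_j=\theta^{(j)}-\theta_0$. By convexity of the $l_1$ norm,
\[
F_j\cdot u_j\ge\Gamma(\theta^{(j)})-\frac{ar^2}{128}\ge\frac{ar}{16}\Big(\|u_j\|_*-\frac{3r}8\Big).
\]
We choose $c_0\le1$ below, so $a\le\sigma^2$. As $\|z\|_2\le\sqrt p\|z\|^*$, on $\cT\cap\cT''$ we have $\|F_j\|_2\le F:=24\sqrt p\,\sigma^2r$. With $h=r/(F\sqrt J)$, the iteration gives
\[
\|u_{j+1}\|_2^2\le\|u_j\|_2^2-2hF_j\cdot u_j+h^2F^2 .
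\]
Summing over $j$ yields $J^{-1}\sum_{j<J}F_j\cdot u_j\le rF/\sqrt J$. The new centre is therefore within $\|\cdot\|_*$-distance $3r/8+16F/(a\sqrt J)$ of $\theta_0$. This is at most $r/2$ for large $C_2$.
\end{proof}

\subsection{Preliminaries on the semigroup}

Let $b$ be $L$-Lipschitz and $M$-monotone. In the following statements, $P_t$, $\nu$ and $\cL=\frac12\sum_i\partial_{ii}-b\cdot\nabla$ denote its semigroup, invariant law and generator. Solutions driven by the same noise satisfy $|X^x_t-X^y_t|\le e^{-Mt}|x-y|$. We use the standard consequences
\begin{equation}\label{grad}
|\nabla P_tg|^2\le P_t|\nabla g|^2,\qquad t|\nabla P_tg|^2\le P_t|g|^2,\qquad\operatorname{Ent}_\nu(g^2)\le M^{-1}\|\nabla g\|^2 ,
\end{equation}
which do not require reversibility; see \cite{CG} and \cite[Chapter 2]{Wang}. The first two extend to vector fields by summation. By the arguments of Herbst and Gross, the third gives
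\begin{equation}\label{herbst}
\|g\|_\psi\le C(\|g\|+\|g\|_{\Lip}),\qquad\|P_1g\|_{L^{1+e^M}(\nu)}\le\|g\|_{L^{1+e^{-M}}(\nu)} .
\end{equation}
Mollifying $b$ at scale $\delta$ preserves $L$ and $M$, makes its derivatives of all orders bounded, and moves solutions by at most $L\delta/M$, uniformly in time. In particular, the invariant laws converge in the quadratic Wasserstein distance. We use this approximation whenever smoothness is needed.

\begin{lemma}\label{l:mean}
For $\theta\in\Theta$ let $E_t=\nabla m_\theta(t,\cdot)-I$. For every fixed $y\in\R^d$ we have, almost everywhere,
\[
\|I+E_t\|_{\op}\le1,\qquad\|E_t\|_{\op}\le Lt,\qquad|\nabla(E_ty)|\vee|\nabla(E_t^\top y)|\le2L\sqrt t\,|y| .
\]
If $X$ has drift $-b_\vartheta$ with $\vartheta\in\Theta$, then
\begin{equation}\label{ito}
X_{\dn}-m_\theta(\dn,X_0)=\int_0^{\dn}(I+E_{\dn-t}(X_t))\big[\Phi(X_t)(\theta-\vartheta)\,dt+dW_t\big].
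\end{equation}
Consequently,
\begin{equation}\label{duhamel}
G_\theta-G_\vartheta=\frac1{\dn}\int_0^{\dn}P^\vartheta_t\big[(I+E_{\dn-t})\Phi(\theta-\vartheta)\big]dt .
\end{equation}
\end{lemma}

\begin{proof}
First let $b_\theta$ be smooth. The first bound follows from the coupling. Differentiating the backward Kolmogorov equation and applying Duhamel's formula gives
\[
E_t=-\int_0^tP^\theta_{t-r}\big[(I+E_r)\nabla b_\theta\big]dr .
\]
The matrix in brackets has operator norm at most $L$, which gives the second bound. For the third, multiply by $y$ on either side and use the second inequality in \eqref{grad}. It\^o's formula for $m_\theta(\dn-t,X_t)$ gives \eqref{ito}.

For Lipschitz $b_\theta$, the mollified conditional means converge uniformly and have uniformly bounded Hessians. Their gradients therefore converge locally uniformly, and the bounds and \eqref{ito} pass to the limit. Taking expectations gives \eqref{duhamel}.
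\end{proof}

The next lemma writes the generator in divergence form with bounded coefficients. For OU processes, such a representation with a constant matrix is given in \cite{MvN}. Let $H^1$ be the completion of $C_c^\infty$ for the norm $(\|g\|^2+\|\nabla g\|^2)^{1/2}$.

\begin{lemma}\label{l:form}
There is a measurable matrix field $B$ with $B+B^\top=I$ and $\|B\|_{\op}\le L/M$ such that $P_t=e^{-tA}$ on $L^2(\nu)$, where $A$ is the operator associated with the closed form
\[
\mathcal E(f,g)=\int\nabla f^\top B\,\nabla g\,d\nu,\qquad f,g\in H^1 .
\]
\end{lemma}

\begin{proof}
For a vector field $V$ put $\cD V=\frac12\dv V-b\cdot V$ and $\curl V=\nabla V-\nabla V^\top$. We claim that, with $\|\cdot\|_{\rm tr}$ the trace norm,
\begin{equation}\label{curl}
\Big|\int\cD V\,d\nu\Big|\le\frac L{4M}\int\|\curl V\|_{\rm tr}\,d\nu,\qquad V\in C_c^\infty .
\end{equation}
By mollification we may take $b$ smooth. Let $J_t=\nabla_xX_t^x$ and $V_t(x)=\E[J_t^\top V(X_t^x)]$. Then $\|J_t\|_{\op}\le e^{-Mt}$, the field $V_t$ is smooth with bounded derivatives, and
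\[
\partial_tV_t=\cL V_t-\nabla b^\top V_t,\qquad\curl V_t(x)=\E[J_t^\top(\curl V)(X_t^x)J_t].
\]
The second identity holds because the second derivatives of the flow are symmetric. By their variational equation, these derivatives are $O(e^{-Mt})$ uniformly in $x$. Hence $\int\cD V_t\,d\nu\to0$ as $t\to\infty$.

For a smooth field $U$, summing over repeated indices, we have
\begin{align*}
\dv(\cL U-\nabla b^\top U)&=\cL\dv U-\partial_ib_j\,\partial_jU_i-\partial_{ii}b_j\,U_j-\partial_ib_j\,\partial_iU_j,\\
b\cdot(\cL U-\nabla b^\top U)&=\cL(b\cdot U)-\tfrac12\partial_{ii}b_j\,U_j-\partial_ib_j\,\partial_iU_j .
\end{align*}
It follows that $\partial_t\cD V_t=\cL\cD V_t+\frac12\operatorname{tr}(\nabla b^\top\curl V_t)$. By invariance of $\nu$,
\[
\Big|\frac d{dt}\int\cD V_t\,d\nu\Big|\le\frac L2e^{-2Mt}\int\|\curl V\|_{\rm tr}\,d\nu .
\]
Integration over $t$ proves \eqref{curl}.

By \eqref{curl} and the Hahn--Banach theorem in $L^1(\nu)$, there is a matrix field $\Omega$ with $\|\Omega\|_{\op}\le L/(4M)$ and $-\int\cD V\,d\nu=\int\operatorname{tr}(\Omega^\top\curl V)\,d\nu$. Take $V=g\nabla f$ with $f,g\in C_c^\infty$. Then $\cD V=g\cL f+\frac12\nabla f\cdot\nabla g$ and $\curl V=\nabla f\nabla g^\top-\nabla g\nabla f^\top$. Therefore
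\[
-\langle\cL f,g\rangle=\mathcal E(f,g)\qquad\text{with }B=\tfrac12I+\Omega-\Omega^\top .
\]
Thus $-\cL$ is sectorial on $C_c^\infty$. Its form is closable, and the closure defines an m-sectorial extension $A$ \cite[Theorems VI.1.27 and VI.2.1]{Kato}.

To identify $e^{-tA}$ with $P_t$, it suffices to show that $(1-\cL)C_c^\infty$ is dense in $L^2(\nu)$. For $h\in C_c^\infty$, the function $g=\int_0^\infty e^{-t}P_th\,dt$ is bounded and Lipschitz. It solves $(1-\cL)g=h$ and is $C^2$ by elliptic regularity. Let $\chi\in C_c^\infty$ equal $1$ near the origin. Since $b\in L^2(\nu)$, we have $(1-\cL)(\chi(\cdot/k)g)\to h$ in $L^2(\nu)$ as $k\to\infty$. Mollifying these $C_c^2$ functions finishes the proof.
\end{proof}

The law $\nu$ is absolutely continuous and has finite second moments. By truncation and mollification, $H^1$ contains all Lipschitz functions and is stable under multiplication by bounded Lipschitz functions. Forms and operators are applied to vector fields componentwise.

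\subsection{Controlling the probabilities of the three sets}

We prove Theorem \ref{t:prob} from Propositions \ref{p:conc} and \ref{p:coer}. We set $c_0=c_1/2048$ and decrease $\Delta_0$ so that $16L\Delta_0\le c_1$. Since $q\ge1$, we have $T\ge C_1\hh$.

Let $\cN\subset\cU$ be a union of $\frac12$-nets, one for each support, with $|\cN|\le\binom ps5^s\le(ep/s)^{3s}$. Cutting a vector into blocks of $s$ coordinates of decreasing size shows that every seminorm $N$ on $\R^p$ satisfies
\begin{equation}\label{net}
N(v)\le2\|v\|_*\sup_\cU N\le4\|v\|_*\max_\cN N .
\end{equation}
In particular, $\|\Phi v\|_\psi\le2\sigma\|v\|_*$ and $\|\nabla(\Phi v)\|^2\le4\Lambda l\|v\|_*^2$.

\subsubsection{The set $\cT''$}

For $f=\Phi v$ put
\[
\bar f=\frac1{\dn}\int_0^{\dn}P_tf\,dt,\qquad\tilde f=\Big(\frac1{\dn}\int_0^{\dn}P_t|f|^2dt\Big)^{1/2}.
\]
By Jensen's inequality and invariance, both have $\psi$-norm at most $\|f\|_\psi$, and $\|\tilde f\|=\|f\|$. With probability at least $1-\epsilon/3$, for all $v\in\R^p$,
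\begin{equation}\label{design}
\big|\|f\|_D^2-\|f\|^2\big|+\big|\|\tilde f\|_D^2-\|f\|^2\big|+|(\cB_n-\cB)(f,\bar f)|\le\delta\|v\|_*^2,
\end{equation}
where $\delta=C\sigma^2\sqrt{\hh/T}$. Indeed, each of the three differences is a quadratic form in $v$. We apply Proposition \ref{p:conc} with $x=C\hh$ at the points $v\pm v'$ with $v,v'\in\cN$, polarize, and use \eqref{net} in each argument. Increasing $C_1$ makes $\delta/a$ as small as we wish. In particular, we may assume $\delta\le\sigma^2$.

For $f=\Phi u$, Lemma \ref{l:mean} gives
\begin{equation}\label{env}
|G_\theta|\le\tilde f,\qquad|G_\theta-\bar f|\le L\dn\tilde f .
\end{equation}
On the event \eqref{design}, we obtain $|\cB_n(\Phi v,G_\theta)|\le10\sigma^2\|v\|_*\rho$ from \eqref{Bbasic}. So $\cT''$ holds there.

\subsubsection{The martingale set $\cT$}

By \eqref{ito} with $\theta=\vartheta=\theta_0$, the variable $Z(\theta_0)\cdot v$ is the terminal value of a continuous martingale. Its bracket is at most
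\[
\frac{\dn}{T^2}\sum_{i<n}|\Psi_iv|^2\le\frac4T\|\Phi v\|_D^2 .
\]
For $v\in\cN$ this is at most $8\sigma^2/T$ on the event \eqref{design}. By the exponential martingale inequality, the probability that \eqref{design} holds and $|Z(\theta_0)\cdot v|>4\sigma\sqrt{x/T}$ is at most $2e^{-x}$. Take $x=C\hh$, sum over $\cN$ and apply \eqref{net}. For large $C_0$, the probability that \eqref{design} holds and $\cT$ fails is at most $\epsilon/3$.

\subsubsection{The set $\cT'$ under condition (a)}

Let $f=\Phi u$, $y=\|f\|^2$ and $z=4\dn\Lambda l\rho^2$. For $u\in\cC$ we have $\rho\le4\|u\|_2$, so $y\ge l\rho^2/16$. Proposition \ref{p:coer} and the choice of $c_0$ give, whether or not (a) holds,
\begin{equation}\label{pop}
\cB(f,G_\theta)\ge\frac{c_1y^2}{y+z}\ge2a\rho^2\mathbf 1_\cC(u).
\end{equation}
On the event \eqref{design}, the bounds \eqref{Bbasic} and \eqref{env} yield
\[
|(\cB_n-\cB)(f,G_\theta)|\le4L\dn y+2\delta\rho^2\le\frac{c_1y^2}{2(y+z)}+C\dn^2z+2\delta\rho^2 .
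\]
For $y\ge z$ the last step follows from $16L\dn\le c_1$. For $y<z$ it follows from $y+z\le2z$ and the inequality between the arithmetic and geometric means. Finally,
\[
\dn^2z=4c_0^{-1}(\Lambda\dn^3+\Lambda^2\dn^4)\,a\rho^2 .
\]
For small $c_*$ and large $C_1$ we get $C\dn^2z+2\delta\rho^2\le2^{-10}a\rho^2$. Thus \eqref{design} implies $\cT'(\Theta)$, and only $T\ge C_1q^2\hh$ has been used.

\subsubsection{The set $\cT'$ for arbitrary $\Lambda$}

Let $\Theta'=\Theta_s$, or $\Theta'=\Theta$ if (b) holds. For $r>0$ let $\cG_r=\{G_\theta:\theta\in\Theta',\ \rho\le r\}$. Its elements have $\psi$-norm at most $2\sigma r$.

\emph{Step 1: complexity of $\cG_r$.} We claim that every finite $\cG\subset\cG_r$ has subsets $\cG^k$, $k\ge0$, with $|\cG^k|\le2^{2^k}$ and
\begin{equation}\label{gamma}
\max_{G\in\cG}\sum_{k\ge0}2^{k/2}\min_{H\in\cG^k}\|G-H\|_\psi\le C\sigma r\sqrt{s\ln(ep/s)} .
\end{equation}
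For $\vartheta\in\Theta$ define the seminorm
\[
N_\vartheta(v)=\Big\|\frac1{\dn}\int_0^{\dn}P_t^\vartheta|\Phi v|\,dt\Big\|_\psi .
\]
It is finite by \eqref{herbst}, and \eqref{duhamel} gives $\|G_\theta-G_\vartheta\|_\psi\le N_\vartheta(\theta-\vartheta)$.

Under (b), this is at most $\sigma\|\theta-\vartheta\|_2$. The majorizing measure theorem \cite[Chapter 2]{Tal} bounds the Euclidean version of the left side of \eqref{gamma}, for suitable subsets, by a constant times the Gaussian width. By \eqref{net}, the width of $\{\|u\|_*\le r\}$ is at most $Cr\sqrt{s\ln(ep/s)}$. This proves the claim under (b).

Now let $\Theta'=\Theta_s$. Drive the solutions for $\theta',\vartheta\in\Theta$ by the same noise from the same point. Monotonicity of $b_{\theta'}$ gives
\[
|X^{\theta'}_t-X^\vartheta_t|\le\int_0^t|\Phi(X^\vartheta_v)(\theta'-\vartheta)|\,dv .
\]
For $\theta\in\Theta$ the field $\Phi(\theta-\theta')$ is $2L$-Lipschitz, and hence
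\begin{equation}\label{doubling}
N_{\theta'}(\theta-\theta')\le N_\vartheta(\theta-\theta')+2L\dn N_\vartheta(\theta'-\vartheta).
\end{equation}
The set $\Theta_s$ lies in $\binom ps$ coordinate subspaces of dimension at most $2s$, each containing $\theta_0$. Fix one, say $F$, and put $K(\vartheta,t)=\{\theta\in\Theta\cap F:N_\vartheta(\theta-\vartheta)\le t\}$ for $\vartheta\in\Theta\cap F$. This set contains a $t/4$-net for $N_\vartheta$ with at most $9^{2s}$ points $\theta'$. By \eqref{doubling} and $2L\dn\le1/4$, it is covered by the sets $K(\theta',t/2)$.

We iterate from $K(\theta_0,2\sigma r)$, which contains all points of $\Theta\cap F$ with $\rho\le r$. It follows that $\cG_r$ is covered by $\binom ps9^{2sj}$ balls of $\psi$-radius $2^{1-j}\sigma r$, for every $j\ge0$. Dudley's entropy bound \cite[Chapter 2]{Tal} now controls the left side of \eqref{gamma} by $C\sigma r\sum_j2^{-j}\sqrt{s\ln(ep/s)+sj}$. This proves the claim.

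\emph{Step 2: chaining.} Let $f=\Phi v$ with $v\in\cN$, and let $\hh\le x\le T$. We show that, with probability at least $1-2e^{-x}$,
\begin{equation}\label{chain}
\sup_{G\in\cG_r}|(\cB_n-\cB)(f,G)|\le C\sigma^2r\sqrt{x/T}.
\end{equation}
We split the chain at the effective sample size, as is done for independent data in \cite{Dir,Men}. By continuity in $\theta$ it suffices to treat a finite $\cG\subset\cG_r$. Let $k_0$ be minimal with $2^{k_0}\ge x$. For $k\ge k_0$ let $G^k$ be a point of $\cG^k$ nearest to $G$, and put $G^{k_0-1}=0$ and $H_k=G^k-G^{k-1}$. By \eqref{gamma},
\[
G=\sum_{k\ge k_0}H_k,\qquad\sum_{k\ge k_0}2^{k/2}\|H_k\|_\psi\le C\sigma r\sqrt x .
\]
There are at most $2^{2^{k+1}}$ links $H$ at level $k$. We apply Proposition \ref{p:conc} with $4\cdot2^k$ in place of $x$, to the pair $(f,H)$ if $2^k\le T$ and to the pair $(H,H)$ otherwise. In the second case it gives $\|H\|_D\le C\|H\|_\psi\sqrt{2^k/T}$. These bounds all hold outside an event of probability $e^{-x}$, and $\|f\|_D\le C\sigma$ holds outside another. Using \eqref{Bbasic} in the second case, we obtain for every link
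\[
|(\cB_n-\cB)(f,H)|\le C\sigma\|H\|_\psi\sqrt{2^k/T}.
\]
Summation over $k$ proves \eqref{chain}.

\emph{Step 3: peeling.} Take $x=c_2T/q^2$ with a small constant $c_2\le1$. Apply \eqref{chain} for all $v\in\cN$ and $r_j=2^j\eta/a$, $0\le j\le j_1$, where $j_1\ge0$ is minimal with $r_{j_1}\ge R$. For $\theta\in\Theta'$, the least $r_j\ge\rho$ is at most $2(\rho\vee\eta/a)$. By \eqref{net} and $\sigma^2/q=a/c_0$,
\[
|(\cB_n-\cB)(\Phi u,G_\theta)|\le C\sqrt{c_2}\,a\,(\rho\vee\eta/a)^2 .
\]
For small $c_2$, this and \eqref{pop} imply $\cT'(\Theta')$. The exceptional probability is at most $2|\cN|(j_1+1)e^{-x}$. Since $Ra/\eta\le C\sigma R\sqrt x$, we have $\ln(j_1+1)\le C+\ln\ln(e+\sigma R)+x/2$. For $T\ge T_1$ and large $C_1$, we get $x\ge\hh$ and an exceptional probability of at most $\epsilon/3$. This completes the proof of Theorem \ref{t:prob}.\qed

\subsection{Proof of the oracle inequality for the uncorrected Lasso}

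\begin{proof}[Proof of Theorem \ref{t:euler}]
Let $b=b_{\theta_0}$, $g=b-\dn^{-1}\int_0^{\dn}P_tb\,dt$ and $Z_L=\nabla R_T/(2\dn)$. Then
\[
Z_L(\theta_0)\cdot v=\frac1T\sum_{i<n}\Phi(X_{t_i})v\cdot\big(X_{t_{i+1}}-m_{\theta_0}(\dn,X_{t_i})\big)+\langle\Phi v,g\rangle_D .
\]
The sum is bounded by $C\sigma\sqrt{\hh/T}\|v\|_*$ exactly as for $\cT$. By Lemma \ref{l:form} and \eqref{grad}, for $f\in H^1$,
\[
|\langle b-P_tb,f\rangle|=\Big|\int_0^t\mathcal E(P_rb,f)\,dr\Big|\le Ct\sqrt d\,\|\nabla f\| .
\]
Hence $|\langle\Phi v,g\rangle|\le C\dn\sqrt{d\Lambda l}\|v\|_*$. Moreover, $\|b-P_tb\|^2\le2\langle b-P_tb,b\rangle\le Ctd$ and $\|g\|_{\Lip}\le2L$. So $\|g\|_\psi\le C\sqrt{1+d\dn}$ by \eqref{herbst}. We apply Proposition \ref{p:conc} to $(\Phi v,g)$ for $v\in\cN$, and use \eqref{net} and \eqref{design}. With probability at least $1-\epsilon$,
\[
\|Z_L(\theta_0)\|^*\le\mu/4,\qquad\|\Phi v\|_D^2\ge l\|v\|_*^2/32\quad\text{for all }v\in\cC .
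\]

We conclude from the optimality condition, as in \cite{KLT}. For $\theta\in\Theta_s$ and $v=\w\theta_L-\theta$ it gives
\begin{align*}
\|b_{\w\theta_L}-b\|_D^2-\|b_\theta-b\|_D^2+\|\Phi v\|_D^2&=2\langle b_{\w\theta_L}-b,\Phi v\rangle_D\\
&\le\tfrac12\mu\|v\|_*-2\lambda(\|\w\theta_L\|_1-\|\theta\|_1).
\end{align*}
Apply \eqref{pen} with the sparse vector $\theta$ in place of $\theta_0$. The right side is negative if $v\notin\cC$, and at most $\frac52\mu\|v\|_*$ otherwise. Since $\frac52\mu t-lt^2/32\le50\mu^2/l$ for all $t$, the oracle inequality follows. For $\theta=\theta_0$ the left side equals $2\|\Phi v\|_D^2$. Hence $v\in\cC$ and $\|v\|_*\le40\mu/l$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem \ref{t:low}]
\emph{The model.} Write $x=(y_{jk},z_{jk})_{j\le p,\,k\le N}$ and let $\phi_0(x)=x$. For $j\ge1$, let the $z_{jk}$-component of $\phi_j(x)$ be $N^{-1/2}\sin(\sqrt Ny_{jk})$ for each $k\le N$, and let its other components vanish. The field $\Phi\theta$ is $\|\theta\|_\infty$-Lipschitz, depends only on $y$ and has only $z$-components. This gives $L=2$ and $M=1/2$. Also $\|\Phi(x)\|_{\op}\le1$, which gives $\sigma=2$ and (b).

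The process consists of $pN$ independent pairs
\[
dy_t=-y_t\,dt+dW_t,\qquad dz_t=-\big(z_t+\alpha\sin(\sqrt Ny_t)\big)dt+dW'_t,\qquad\alpha=\theta_j/\sqrt N .
\]
As $y_t$ is centred normal with variance $1/2$, we have $\|\Phi u\|^2=\frac12(1-e^{-N})\|u\|_2^2$ and $\|\nabla(\Phi u)\|^2\le N\|u\|_2^2$. So $l=1/4$ and $\Lambda=4N$ are admissible.

\emph{One transition.} Let $v(t)=(1-e^{-2t})/2$, so that $v(t)\ge t/3$ on $[0,1]$. For one pair, $z_{\dn}-e^{-\dn}z_0$ is the sum of $-\alpha\zeta$ and an independent centred normal variable of variance $v(\dn)$, where
\[
\zeta=\int_0^{\dn}e^{-(\dn-t)}\sin(\sqrt Ny_t)\,dt,\qquad|\zeta|\le\dn .
\]
The law of $y$ does not depend on $\alpha$, and the law of $\zeta$ given $(y_0,z_0,y_{\dn})$ does not depend on $z_0$. Let $\zeta'$ be a conditionally independent copy of $\zeta$. The mean Kullback--Leibler divergence of one transition from the transition with $\alpha=0$ is at most the mean $\chi^2$ divergence, which is
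\begin{equation}\label{chi}
\E\,e^{\alpha^2\zeta\zeta'/v(\dn)}-1\le\frac{3\alpha^2}{\dn}\E\big[\E[\zeta\mid y_0,y_{\dn}]^2\big]+18\alpha^4\E\zeta^2 .
\end{equation}
Here we used $e^x\le1+x+2x^2$ for $|x|\le3$.

A normal variable $Y$ satisfies $|\E\sin(\sqrt NY)|\le e^{-N\operatorname{Var}(Y)/2}$. For $0\le t'<t<\dn$ we have $\operatorname{Var}(y_t\mid y_{t'})\ge(t-t')/3$ and
\[
\operatorname{Var}(y_t\mid y_0,y_{\dn})=\Big(\frac1{v(t)}+\frac{e^{-2(\dn-t)}}{v(\dn-t)}\Big)^{-1}\ge\frac{\min(t,\dn-t)}6 .
\]
With $\kappa=\min(\dn,1/N)$, integration gives $|\E[\zeta\mid y_0,y_{\dn}]|\le C\kappa$ and $\E\zeta^2\le C\dn\kappa$. Since $\alpha^2\le1/N$ and $\dn^2/N\le\kappa$, the right side of \eqref{chi} is at most
\[
C\alpha^2\kappa^2/\dn\le C\alpha^2\dn(1+\Lambda\dn)^{-2}.
\]

\emph{The whole sample.} Given the past of $y$, the variable $z_0$ is normal with variance $1/2$ and a mean of modulus at most $|\alpha|$. By convexity, the initial law of a pair contributes at most $\alpha^2$ to the divergence. Summing over pairs and transitions gives
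\[
\operatorname{KL}(\P_\theta,\P_0)\le\|\theta\|_2^2\big(1+CT(1+\Lambda\dn)^{-2}\big).
\]
The set $\cU$ contains $K\ge2$ points at mutual distance at least $c$, with $\ln K\ge cs\ln(ep/s)$. For $s\le p/8$ this is the sparse Varshamov--Gilbert bound, and otherwise it follows by packing the unit sphere of $\R^s$. Multiply these points by $c'$ times the minimum appearing in the theorem. For a small absolute $c'$, the resulting points lie in $\Theta_s$ and their divergences from $\P_0$ are at most $10^{-3}\ln K$. Theorem 2.5 of \cite{Tsy}, applied to these points and the origin, bounds the maximal probability of an error of at least half their separation from below by
\[
\frac{\sqrt K}{1+\sqrt K}\Big(1-0.002-\sqrt{0.002/\ln K}\Big)\ge\frac12 .\qedhere
\]
\end{proof}

\subsection{Proof of the concentration inequality}

We decouple distant observations by hypercontractivity, as in the checkerboard estimate of \cite{GRS}.

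\begin{proof}[Proof of Proposition \ref{p:conc}]
Let $\alpha=1+e^{-M}$ and $\gamma=\coth(M/2)$, so that $1/\alpha=1/\gamma+1/(1+e^M)$. Let $F\ge0$ depend on the path on $[0,t]$, and let $H\ge0$ depend on the path after $t'\ge t+1$. The Markov property, the inequalities of Jensen and H\"older, and \eqref{herbst} give
\[
\big\|\E[FH\mid X_0]\big\|_{L^\alpha}\le\big\|F\,\E[H\mid X_t]\big\|_{L^\alpha}\le\|F\|_{L^\gamma}\big\|\E[H\mid X_{t'}]\big\|_{L^\alpha}.
\]
By induction, $\E\prod_iF_i\le\prod_i\|F_i\|_{L^\gamma}$ whenever the $F_i\ge0$ depend on time intervals at mutual distance at least $1$.

Assume $\|f\|_\psi=\|g\|_\psi=1$ and fix $k\ge0$. For $k\le i<n$ let
\[
Y_i=f(X_{t_{i-k}})\cdot g(X_{t_i})-\langle f,P_{k\dn}g\rangle .
\]
These variables are centred and satisfy $\E e^{|Y_i|}\le2e$. Hence $\E e^{tY_i}\le e^{Ct^2}$ for $|t|\le c$. Split the indices into residue classes modulo $K=k+\lceil1/\dn\rceil$. H\"older's inequality across classes and the product bound within each class give
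\[
\E\,e^{t\sum_iY_i}\le\prod_i\big(\E e^{t\gamma KY_i}\big)^{1/(\gamma K)}\le e^{CnKt^2},\qquad|t|\le c/K .
\]
Since $K/n\le(k+2)/T$, the moment form of this Bernstein bound is
\[
\Big\|\frac1n\sum_{i=k}^{n-1}Y_i\Big\|_{L^x}\le C(k+1)\big(\sqrt{x/T}+x/T\big).
\]
The case $k=0$ controls $\langle f,g\rangle_D-\langle f,g\rangle$. For $\cB_n-\cB$, the missing indices $i<k$ add at most $k/n\le k/T$ at lag $k$. We sum over $k$ with the weights $\beta e^{-\beta k}$ by Minkowski's inequality, and conclude by Markov's inequality for the $x$-th moment.
\end{proof}

\subsection{Proof of the coercivity inequality}

For $\tau>0$ put $\sA=I+\tau A$ and $S_t=e^{-t\sA}=e^{-t}P_{\tau t}$, and define
\[
\sa(f,g)=\langle f,g\rangle+\tau\mathcal E(f,g),\qquad\|g\|_+^2=\|g\|^2+\tau\|\nabla g\|^2,\qquad\|f\|_-=\sup_{\|g\|_+\le1}\langle f,g\rangle .
\]
Adjoints are taken in $L^2(\nu)$. Until $\beta$ is fixed below, no constant depends on $\tau$ or $\beta$. Lemma \ref{l:form} gives $\sa(g,g)\ge\frac12\|g\|_+^2$ and $|\sa(f,g)|\le C\|f\|_+\|g\|_+$. Hence, on the respective domains,
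\begin{equation}\label{iso}
\|\sA g\|_-\asymp\|g\|_+,\qquad\|\sA^*g\|_-\asymp\|g\|_+ .
\end{equation}
The numerical range of $\sA$ lies in a sector of half-angle less than $\pi/2$ that depends only on $L/M$. So $S_t$ is analytic \cite[Section IX.1]{Kato}, and on $L^2(\nu)$ we have $\|\sA S_t\|_{\op}\le C/t$ and $\|S_t\|_{\op}\le e^{-t}$. The same bounds hold for the adjoints.

\begin{lemma}\label{l:smooth}
For $f\in L^2(\nu)$ and for $U_t=S_t$ or $U_t=S_t^*$,
\[
\sqrt t\,\|U_tf\|+t\|U_tf\|_+\le Ce^{-t/2}\|f\|_-,\qquad\int_0^\infty\|U_tf\|^2dt\le C\|f\|_-^2 .
\]
\end{lemma}

\begin{proof}
We have $\|U_tf\|_+^2\le2\sa(U_tf,U_tf)\le C\|f\|^2/t$ for both semigroups. By duality, $\|U_tf\|\le Ct^{-1/2}\|f\|_-$. Writing $U_t=U_{t/4}U_{t/2}U_{t/4}$ proves the first claim.

For the second we use a quadratic estimate of McIntosh's type \cite{McI}. If $e^{-tQ}$ is a strongly continuous contraction semigroup on a Hilbert space and $\|tQe^{-tQ}\|_{\op}\le C$, then
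\begin{equation}\label{quad}
\int_0^\infty t\|Qe^{-tQ}x\|^2dt\le C'\|x\|^2,
\end{equation}
where $C'$ depends only on $C$. To see this, let $\varphi(z)=z/(1+z)^2$. The sum $\sum_{k\in\mathbb Z}|\varphi(2^kz)|$ is bounded on $\operatorname{Re}z\ge0$. By von Neumann's inequality, all finite sums $\sum_k\pm\varphi(2^ktQ)$ have norm bounded by an absolute constant. Averaging over the signs and over $t\in[1,2]$ bounds $\int_0^\infty\|\varphi(tQ)x\|^2dt/t$ by a multiple of $\|x\|^2$. Now \eqref{quad} follows from $tQe^{-tQ}=(1+tQ)^2e^{-tQ}\varphi(tQ)$.

By \eqref{grad}, $S_t$ is a contraction on $(H^1,\|\cdot\|_+)$. On the dense subspace $D(\sA)$ it is strongly continuous, and the first claim and \eqref{iso} give $\|t\sA S_tg\|_+\le C\|g\|_+$. So \eqref{quad} applies to $S_t$ on $H^1$. It also applies to the dual semigroup, which extends $S_t^*$ to the dual space with norm $\|\cdot\|_-$. Take $x=\sA^{-1}f$ in the first case and $x=f$ in the second. By \eqref{iso}, both give $\int_0^\infty t\|U_tf\|_+^2dt\le C\|f\|_-^2$. Finally, $\frac d{dt}\|U_tf\|^2=-2\sa(U_tf,U_tf)$, so
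\[
\int_0^\infty\|U_tf\|^2dt=2\int_0^\infty t\,\sa(U_tf,U_tf)\,dt\le C\|f\|_-^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coer}]
Take $\tau=\dn/\beta$. Insert \eqref{duhamel}, with $\vartheta=\theta_0$, into the definition of $\cB$ and rescale time by $\tau$. With $\ell(t)=t-\beta\lfloor t/\beta\rfloor$ and $F_t=E_{\dn-\tau\ell(t)}$, we obtain
\begin{equation}\label{Bint}
\cB(f,G_\theta)=\int_0^\infty e^{\ell(t)}\big(\langle f,S_tf\rangle+\langle S_t^*f,F_tf\rangle\big)dt .
\end{equation}

\emph{The main term.} Let $\xi=\sA^{-1}f$. By \eqref{iso},
\[
\int_0^\infty\langle f,S_tf\rangle\,dt=\langle f,\xi\rangle=\sa(\xi,\xi)\ge c\|f\|_-^2 .
\]
We have $0\le e^{\ell(t)}-1\le2\min(t,\beta)\le2\sqrt{\beta t}$, and Lemma \ref{l:smooth} gives $|\langle f,S_tf\rangle|\le Ct^{-1}e^{-t/2}\|f\|_-^2$. The weight $e^{\ell(t)}$ thus changes the integral by at most $C\sqrt\beta\|f\|_-^2$. We fix $\beta$ so small that this is at most $\frac c2\|f\|_-^2$.

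\emph{The perturbation.} Let $\varepsilon=2L\dn/\sqrt\beta$. By Lemma \ref{l:mean}, $F=F_t$ satisfies
\begin{equation}\label{mult}
\|F\|_{\op}\le\varepsilon,\qquad\sqrt\tau\,\big(|\nabla(Fy)|\vee|\nabla(F^\top y)|\big)\le\varepsilon|y|\quad\text{for all }y\in\R^d .
\end{equation}
Fix $t$, and put $g=S_t^*f$ and $h=\xi-S_t\xi=\int_0^tS_vf\,dv$. Then $f=S_tf+\sA h$, and therefore
\begin{equation}\label{three}
\langle g,Ff\rangle=\langle g,FS_tf\rangle+\langle Fh,\sA^*g\rangle+\big[\sa(h,F^\top g)-\sa(Fh,g)\big].
\end{equation}
Since $\|\sA^*g\|\le Ct^{-1}\|S^*_{t/2}f\|$, the first two terms are bounded in modulus by
\[
\varepsilon\|S_t^*f\|\,\|S_tf\|+C\varepsilon\|S_{t/2}^*f\|\,\frac1t\int_0^t\|S_vf\|\,dv .
\]
By the Cauchy--Schwarz inequality, Hardy's inequality and Lemma \ref{l:smooth}, the integral of this expression over $t>0$ is at most $C\varepsilon\|f\|_-^2$.

In the bracket of \eqref{three}, all terms without a derivative of $F$ cancel. What remains is
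\[
\tau\sum_{i,j}\int\big(g_i\,\nabla h_j^\top B\,\nabla F_{ij}-h_j\,\nabla F_{ij}^\top B\,\nabla g_i\big)d\nu .
\]
Apply \eqref{mult} at each point $x$, with $y=g(x)$ and with $y=h(x)$. This bounds the modulus of the bracket by $C\varepsilon(\|g\|\|h\|_++\|h\|\|g\|_+)$. We have $\|h\|_+\le2\|\xi\|_+\le C\|f\|_-$, and Lemma \ref{l:smooth} gives $\|h\|\le C\sqrt t\|f\|_-$. With the bounds of that lemma for $g$, the bracket is at most $C\varepsilon t^{-1/2}e^{-t/2}\|f\|_-^2$, which is integrable.

As $e^{\ell(t)}\le e$, the second term in \eqref{Bint} contributes at most $C\varepsilon\|f\|_-^2$. We choose $\Delta_0$ so small that this is at most $\frac c4\|f\|_-^2$. Since $\|f\|^2\le\|f\|_-\|f\|_+$, we conclude that
\[
\cB(f,G_\theta)\ge\frac c4\|f\|_-^2\ge\frac c4\,\frac{\|f\|^4}{\|f\|_+^2}\ge\frac{c\beta}4\,\frac{\|f\|^4}{\|f\|^2+\dn\|\nabla f\|^2}.\qedhere
\]
\end{proof}

\end{document}
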